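\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\title{On the lattices of open subgroups of free pro-$p$ groups and of the Galois groups of local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that a non-abelian free pro-$p$ group is determined by the inclusions among its open subgroups: every isomorphism from this lattice to the corresponding lattice of an arbitrary profinite group is induced by a unique isomorphism of groups.
The same holds for the absolute Galois groups of all non-archimedean local fields, for Demushkin groups of rank at least three, for pro-$\CC$ surface groups, and for all nontrivial free pro-$\CC$ products except the dihedral one.
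The main step is a lattice-theoretic characterization of inner automorphisms in groups with many characters of order $p$.
We also deduce that the lattice of finite index subgroups of a large group determines its profinite completion.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we show that non-abelian free pro-$p$ groups, and the absolute Galois groups of non-archimedean local fields, are determined by their lattices of open subgroups (Theorem \ref{thm:main}).
The lattice is regarded as an abstract ordered set, so that neither indices nor conjugacy nor normality are given.

The problem of deciding which groups are determined by their subgroup lattices was studied systematically by R.~Baer \cite{Bae} and M.~Suzuki \cite{Suz}.
For discrete groups, a basic answer is the theorem of L.~E.~Sadovskii that every lattice isomorphism of a non-abelian free group is induced by a unique group isomorphism.
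It was extended to free products by C.~Holmes and M.~N.~Arshinov; see \cite[Chapter 7]{Sch}.
For profinite groups the subject was taken up by F.~de Giovanni, I.~de las Heras and M.~Trombetti \cite{GHT}, who characterized the groups with distributive or modular lattice and examined which structural properties are preserved by lattice isomorphisms.
To our knowledge, the determination problem itself has remained open even for the free pro-$p$ group of rank two.
The discrete theorems do not apply to it, since the lattice of closed subgroups does not single out a dense free subgroup.

We solve the problem for free groups and free products in every full class of finite groups, and for local fields.
Our approach is to recover the conjugation action rather than the multiplication.
Suppose that $G$ and $G'$ have isomorphic lattices.
An element of $G'$ acts on the lattice of $G$ and fixes everything comparable with a certain procyclic subgroup $C$.
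We prove that, if $G$ has enough characters of order $p$, such a lattice automorphism is conjugation by an element of $C$ (Theorem \ref{thm:inner}).
This produces the required map $G'\to G$.
A finitely generated group never has enough characters, but it suffices to apply the argument in suitable subgroups of infinite index.
The use of regular $\F_p$-modules to find one conjugating element for many subgroups at once goes back to K.~Uchida's proof of the Neukirch--Uchida theorem \cite{Uch} (see also \cite{Sol}).
There a group isomorphism is given in advance, whereas here it has to be constructed.

It follows that the inclusions among the finite separable extensions of a local field determine their degrees and Galois groups (Corollary \ref{cor:local}).
Another consequence concerns discrete groups: if one of two groups is large, then their lattices of finite index subgroups are isomorphic exactly when their profinite completions are (Corollary \ref{cor:large}).

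{\bf Contents.}\
Section \ref{sec:prelim} recalls facts on subgroup lattices, introduces $p$-rich groups and gives a cohomological test for richness.
In Section \ref{sec:criterion} we state Theorem \ref{thm:inner} and derive from it a general criterion.
The criterion is applied to free products, surface groups, Demushkin groups and local fields in Section \ref{sec:examples}, and large groups are treated in Section \ref{sec:large}.
Theorem \ref{thm:inner} is proved in Section \ref{sec:inner}, which depends only on Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notes on subgroup lattices}
Subgroups of profinite groups are closed, homomorphisms are continuous, and $\langle\ \rangle$ denotes topological generation.
The letter $p$ denotes a prime.
A {\it full class} $\CC$ is a class of finite groups, not all trivial, that is closed under subgroups, quotients and extensions.
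We refer to \cite{RZ} for profinite groups and to \cite{NSW,Ser} for their cohomology.

Let $L(G)$ be the lattice of subgroups of a profinite group $G$.
By compactness, subgroups correspond bijectively to filters in the lattice of open subgroups.
Conversely, a subgroup $D$ is open if and only if, whenever $D$ contains the intersection of a family of subgroups, it contains the intersection of a finite subfamily.
Hence isomorphisms $L(G)\to L(G')$ are the same thing as isomorphisms between the lattices of open subgroups.

\begin{defn}
A profinite group $G$ is {\it lattice rigid} if, for every profinite group $G'$, every isomorphism $L(G)\to L(G')$ is induced by a unique isomorphism $G\to G'$.
\end{defn}

We use two classical results on finite groups.
A finite group is cyclic if and only if its lattice is distributive (O.~Ore; see \cite[Section 1.2]{Sch}).
A group with the same lattice as a non-abelian finite $p$-group is a $p$-group (\cite{Suz}; see \cite[Section 2.2]{Sch}).
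By the first result, a profinite group $D$ is procyclic if and only if $L(D)$ is distributive.
It is procyclic and pro-$q$ for some prime $q$ if and only if $L(D)$ is a chain.
The second result extends as follows.

\begin{lem}\label{lem:suzuki}
If $S$ is a finitely generated non-abelian pro-$p$ group and $T$ is a profinite group with $L(T)\simeq L(S)$, then $T$ is a pro-$p$ group.
\end{lem}
\begin{proof}
The Frattini series $(S_i)$ of $S$ consists of open subgroups with trivial intersection.
It is defined in terms of the lattice, so it is carried to the Frattini series $(T_i)$ of $T$.
Thus the $T_i$ are open normal subgroups with trivial intersection, and $L(T/T_i)\simeq L(S/S_i)$.
For large $i$ the group $S/S_i$ is non-abelian, and so $T/T_i$ is a $p$-group.
\end{proof}

\subsection{Rich groups}
We write $H^1(U)={\rm Hom}(U,\F_p)$ and call its elements {\it characters}.
If $N\lhd X$, then $X/N$ acts on $H^1(N)$ by $(x\chi)(n)=\chi(x^{-1}nx)$.
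If $N\leq V\leq X$ and $\chi\in H^1(V)$, then $\chi|_N$ is fixed by $V$, so that the translate $x(\chi|_N)$ depends only on the coset $xV$.

\begin{defn}
A profinite group $X$ is {\it $p$-rich} if $aH^1(N)$ is infinite for every open $N\lhd X$ and every nonzero $a\in\F_p[X/N]$.
\end{defn}

\begin{lem}\label{lem:characters}
Let $X$ be $p$-rich, $N\lhd X$ open and $C\leq X$ procyclic.
Let $V_1,\dotsc,V_k$ be subgroups containing $N$, not necessarily distinct.
Then there are $\chi_j\in H^1(V_j)$ vanishing on $C\cap V_j$ such that the characters
\[
x(\chi_j|_N)\qquad(1\leq j\leq k,\ xV_j\in X/V_j)
\]
are linearly independent.
\end{lem}
\begin{proof}
Put $\Lambda=\F_p[X/N]$, and let $B\subset H^1(N)$ be a finite submodule.
For each nonzero $a\in\Lambda$, the subspace $\{e\mid ae\in B\}$ has infinite codimension.
Finitely many such subspaces do not cover $H^1(N)$, as one sees by counting in a sufficiently large finite subspace.
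For $e$ outside their union, $\Lambda e$ is free and meets $B$ trivially.
By induction, $H^1(N)$ contains a free module with a basis $e_1,e_1',\dotsc,e_k,e_k'$.

Since $\dim H^1(C\cap V_j)\leq1$, there is a nonzero $f_j\in\F_pe_j+\F_pe_j'$ whose corestriction $\chi_j\in H^1(V_j)$ vanishes on $C\cap V_j$.
The $f_j$ form a basis of a free module, and $\chi_j|_N=\sum_{v\in V_j/N}vf_j$.
The independence follows.
\end{proof}

\subsection{A cohomological test for richness}
Let $X\leq G$, and let $N$ be an open normal subgroup of $X$.
If $M\lhd G$ is open and $M\cap X\subset N$, then $NM\cap X=N$ and $XM/NM=X/N$.
In this way every $X/N$-module is a module for the open subgroup $XM$ of $G$.

\begin{lem}\label{lem:test}
Let $P\lhd G$ and $P\leq X\leq G$, and suppose that all subgroups of $G/P$ are generated by at most $r<\infty$ elements.
Suppose that, for every open $N\lhd X$ and every nonzero quotient module $I$ of $\Lambda=\F_p[X/N]$, the ranks of the maps
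\begin{equation}\label{eq:map}
H^1(XM,\Lambda)\longrightarrow H^1(XM,I)
\end{equation}
have no finite upper bound as $M$ varies as above.
Then $X$ is $p$-rich.
\end{lem}
\begin{proof}
Let $0\neq a\in\Lambda$.
Shapiro's lemma identifies $H^1(NM)$ with $H^1(XM,\Lambda)$, where $x\in X/N$ acts through right multiplication by $x^{-1}$ on $\Lambda$.
Thus $a$ acts through a nonzero endomorphism of $\Lambda$.
Let $I$ be its image.
The kernel of $H^1(XM,I)\to H^1(XM,\Lambda)$ is a quotient of $H^0(XM,\Lambda/I)$.
Hence $\dim aH^1(NM)$ is at least the rank of (\ref{eq:map}) minus $\dim\Lambda$.

The restriction $H^1(NM)\to H^1(N)$ commutes with $a$.
A character in its kernel vanishes on $NM\cap P\subset N$, so it factors through a subgroup of $G/P$.
This kernel therefore has dimension at most $r$.
Hence $aH^1(N)$ is infinite.
\end{proof}

\section{Main results}
\subsection{Lattice rigidity}\label{sec:criterion}
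Our results rest on the following theorem, proved in Section \ref{sec:inner}.

\begin{thm}\label{thm:inner}
Let $X$ be $p$-rich and $C\leq X$ procyclic.
Let $\gamma$ be an automorphism of $L(X)$ which fixes every subgroup containing $C$ and every subgroup contained in $C$.
Then there is $c\in C$ such that $\gamma(D)=cDc^{-1}$ for all $D\leq X$.
\end{thm}

It gives the following criterion.

\begin{thm}\label{thm:criterion}
Suppose that a profinite group $G$ has a normal subgroup $P$ such that $PC$ is $p$-rich for every procyclic $C\leq G$.
Then $G$ is lattice rigid.
\end{thm}
\begin{proof}
{\bf Step 1. The conjugation action of $G$ on $L(P)$ is faithful:}\
Let $1\neq z\in G$, and choose an open normal subgroup $N$ of $P\langle z\rangle$ with $z\notin N$.
By Lemma \ref{lem:characters}, there are $\chi_1,\chi_2\in H^1(N)$ with $\chi_1,z\chi_1,\chi_2,z\chi_2$ linearly independent.
Since $N/(N\cap P)$ is procyclic, restriction to $N\cap P$ has kernel of dimension at most one.
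So, for some $j$, the characters $\chi_j$ and $z\chi_j$ remain independent on $N\cap P$.
Then $z$ does not normalize $P\cap\ker\chi_j$.

{\bf Step 2. Construction of a homomorphism:}\
Let $\varphi:L(G)\to L(G')$ be an isomorphism.
For $y\in G'$, put
\[
C_y=\varphi^{-1}(\langle y\rangle),\qquad \gamma_y(D)=\varphi^{-1}\bigl(y\varphi(D)y^{-1}\bigr).
\]
Then $C_y$ is procyclic, and $\gamma_y$ fixes every subgroup comparable with $C_y$.
In particular, $\gamma_y$ restricts to an automorphism of $L(PC_y)$.
By Theorem \ref{thm:inner}, this restriction is conjugation by some $f(y)\in C_y$.
By Step 1, $f(y)$ is the only element of $G$ which acts on $L(P)$ as $\gamma_y$ does.
Since $\gamma_{yy'}=\gamma_y\gamma_{y'}$, the map $f:G'\to G$ is a homomorphism of abstract groups.

{\bf Step 3. The element $c=f(y)$ generates $C=C_y$:}\
Suppose not, and let $g$ generate $C$.
Choose an open $N\lhd PC$ with $g\notin N\langle c\rangle$.
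By Lemma \ref{lem:characters}, there is $\chi\in H^1(N)$ which vanishes on $C\cap N$ and whose translates under $PC/N$ are independent.
Let $W$ be the common kernel of the characters $c^i\chi$ ($i\in\Z$).
Then $C\cap N\subset W$ and $\gamma_y(W)=cWc^{-1}=W$.
Thus $y$ normalizes $\varphi(W)$, and Dedekind's law gives
\[
\varphi\bigl(\langle C,W\rangle\cap N\bigr)=\langle y\rangle\varphi(W)\cap\varphi(N)=\bigl(\langle y\rangle\cap\varphi(N)\bigr)\varphi(W)=\varphi(W).
\]
Hence $W=\langle C,W\rangle\cap N$, which is normalized by $g$.
It follows that $g\chi$ is a linear combination of the $c^i\chi$, contrary to the choice of $N$ and $\chi$.

{\bf Conclusion.}\
By Step 3, we have $f^{-1}(D)=\varphi(D)$ for all $D\leq G$.
Taking $D$ open shows that $f$ is continuous, and taking $D=1$ shows that it is injective.
Taking $D=f(G')$ shows that it is surjective.
Thus the isomorphism $f^{-1}$ induces $\varphi$.

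For uniqueness, let $\alpha\in{\rm Aut}(G)$ fix every subgroup.
Then $\alpha(z)D\alpha(z)^{-1}=\alpha(zDz^{-1})=zDz^{-1}$ for all $z$ and $D$.
By Step 1, $\alpha(z)=z$.
\end{proof}

\subsection{Free products and local fields}\label{sec:examples}
Our main result is as follows.

\begin{thm}\label{thm:main}
Let $\CC$ be a full class. The following groups are lattice rigid:\\
{\bf (i)} the free pro-$\CC$ product of two nontrivial pro-$\CC$ groups, not both of order two; in particular, every free pro-$p$, free prosolvable or free profinite group of rank at least two;\\
{\bf (ii)} the pro-$\CC$ completion of the fundamental group of a closed orientable surface of genus $g\geq2$;\\
{\bf (iii)} every Demushkin pro-$p$ group of finite rank $d\geq3$;\\
{\bf (iv)} the absolute Galois group of a non-archimedean local field $K$ of any characteristic.
\end{thm}
\begin{proof}
In (i) and (ii), take a prime $p$ with $\Z/p\Z\in\CC$.
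In (iv), let $p$ be the residue characteristic.
For each group $G$ in the list, we choose $P\lhd G$ and verify the hypotheses of Lemma \ref{lem:test} for $X=PC$, where $C$ is any procyclic subgroup.
Theorem \ref{thm:criterion} then applies.
We keep the notation $N,M,\Lambda,I$ of that lemma and put $U=XM$.

{\bf Case 1. $G=G_1\amalg G_2$ is as in (i):}\
We may choose finite quotients $Q_i$ of $G_i$ with $|Q_1|\geq3$ and $|Q_2|\geq2$.
Let $a\in Q_1$ and $b\in Q_2$ act on $R=\Z_p[Q_1\times Q_2]$ by the affine maps
\[
v\mapsto av,\qquad v\mapsto bv+(1-b).
\]
This defines a homomorphism from $G$ to the pro-$\CC$ group $R\rtimes(Q_1\times Q_2)$.
Let $P$ be its kernel.
The subgroups of $G/P$ have a bounded number of generators, and we regard $Q_1,Q_2$ as subgroups of $G/P$.

For $a\neq1$ and $b\neq1$, the commutator $aba^{-1}b^{-1}$ is the translation by $(a-1)(1-b)$.
These vectors are linearly independent, and there are at least two of them.
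Hence $X$ has infinite index in $G$.
Moreover, $(a-1)(1-b)$ is not fixed under multiplication by $a$ or by $b$, since both act semisimply on $R\otimes\mathbb{Q}$.
Conjugating by powers of this translation, we see that $a$ and $b$ have infinite conjugacy classes in $G/P$.

Let $o_i$ be the number of orbits of $G_i$ on $G/U$.
We have $G/U=Y/Z$, where $Y=G/PM$ and $Z$ is the cyclic image of $C$.
For $1\neq a\in Q_i$, let $a^Y$ be the conjugacy class of its image in $Y$.
The proportion of points of $Y/Z$ fixed by $a$ is
\[
|a^Y\cap Z|/|a^Y|\leq|Q_i|/|a^Y|,
\]
which tends to zero as $M$ shrinks.
By the orbit counting formula, $o_i/[G:U]$ tends to $1/|Q_i|$.
Since $1/|Q_1|+1/|Q_2|<1$, we obtain
\begin{equation}\label{eq:orbits}
[G:U]-o_1-o_2\longrightarrow\infty.
\end{equation}

Let $T$ be a finite $\F_p[G]$-module and $t\in T$.
Since $T\rtimes G$ is pro-$\CC$, there is a unique cocycle $G\to T$ which is zero on $G_1$ and equals $b\mapsto bt-t$ on $G_2$.
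Its class defines a linear map $\delta:T\to H^1(G,T)$, natural in $T$, with kernel $T^{G_1}+T^{G_2}$.
Now let $T$ be the module coinduced from the $U$-module $I$.
It is a quotient of the module coinduced from $\Lambda$.
By naturality and Shapiro's lemma, the image of (\ref{eq:map}) contains $\delta(T)$.
Since $\dim T=[G:U]\dim I$ and $\dim T^{G_i}\leq o_i\dim I$, the ranks are unbounded by (\ref{eq:orbits}).

{\bf Case 2. $G$ is as in (ii), as in (iii), or as in (iv) with ${\rm char}\,K=0$:}\
For every open $U\leq G$ and every finite $\F_p[U]$-module $T$, we have
\begin{equation}\label{eq:euler}
\dim H^2(U,T)\leq\dim T,\qquad\dim H^1(U,T)\geq e\,[G:U]\dim T,
\end{equation}
where $e=2g-2$, $d-2$ or $[K:\mathbb{Q}_p]$, respectively.
These follow from duality and the Euler characteristic formula; see \cite[Sections 3.9, 7.2, 7.3]{NSW} for the last two classes.
In (ii), $U$ is the pro-$\CC$ completion of a surface group, which has the same $H^1$ as $U$ and whose $H^2$ contains that of $U$.

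Each of these groups maps onto $\Z_p^2$.
This is clear from the one-relator presentations in (ii) and (iii), and follows from local class field theory in (iv).
Let $P$ be the kernel, so that $X$ has infinite index.
The cokernel of (\ref{eq:map}) embeds in $H^2(U,\ker(\Lambda\to I))$.
By (\ref{eq:euler}), the rank of (\ref{eq:map}) is at least $[G:U]-\dim\Lambda$, which is unbounded.

{\bf Case 3. $G$ is as in (iv) with $K=k((t))$:}\
Take $P=G$.
Since ${\rm cd}_pG\leq1$ \cite[II.2.2]{Ser}, the map (\ref{eq:map}) is surjective.
So it suffices to show that $H^1(G,I)$ is infinite.

Let $K_s$ be the separable closure, with valuation $v$ normalized by $v(t)=1$.
By Galois descent, $D=(K_s\otimes_{\F_p}I)^G$ is a $K$-vector space of dimension $s=\dim I$.
The map $\wp(x)=x^p-x$ acts on the first tensor factor, and the Artin--Schreier sequence embeds $D/\wp D$ in $H^1(G,I)$.

Fix a basis of $I$.
For $n\geq0$, let $D_n\subset D$ consist of the vectors whose coordinates all have valuation at least $-n$.
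Then $D_0$ is a $k[[t]]$-lattice and $D_n=t^{-n}D_0$, so that $[D_n:D_0]=|k|^{sn}$.
We have $\wp D_0\subset D_0$ and $\wp D\cap D_{pn}=\wp D_n$.
Therefore
\[
|D/\wp D|\geq[D_{pn}:D_0+\wp D_n]\geq|k|^{s(p-1)n}
\]
for every $n$. This completes the proof.
\end{proof}

\begin{cor}\label{cor:local}
Let $K$ be a non-archimedean local field and $K'$ an arbitrary field.
Order their finite extensions, inside fixed separable closures, by inclusion.
Then every isomorphism between these two ordered sets is induced by a unique isomorphism of the absolute Galois groups.
In particular, it preserves degrees, normality and Galois groups.
\end{cor}
\begin{proof}
This is Theorem \ref{thm:main} (iv) together with the Galois correspondence.
\end{proof}

The conclusion cannot be improved to $K\simeq K'$, since non-isomorphic local fields may have isomorphic absolute Galois groups \cite{JR}.
The next examples show the limits of Theorem \ref{thm:main} (i).

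\begin{exmp}
{\bf (i)} The groups $\Z_p$ and $\Z_q$ have isomorphic lattices for all primes $p,q$.\\
{\bf (ii)} The free pro-$\CC$ product of two groups of order two is $R\rtimes\{\pm1\}$, where $R$ is the product of the $\Z_q$ with $\Z/q\Z\in\CC$.
Its subgroups not contained in $R$ correspond to the cosets of subgroups of $R$.
Hence every isometry of the factor $\Z_2$ gives a lattice automorphism, while group automorphisms act on these cosets by affine maps.
So the excluded free product is not lattice rigid.\\
{\bf (iii)} If $F$ is free pro-$p$ and $q\neq p$ is prime, then $L(F\times\Z/q\Z)\simeq L(F)\times\{0,1\}$ does not depend on $q$.
So a non-abelian free pro-$p$ quotient, or open subgroup, does not suffice for lattice rigidity.
\end{exmp}

\subsection{Large groups}\label{sec:large}
In contrast with the last example, a non-abelian free {\it profinite} quotient of an open subgroup does suffice.
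We first show that lattice rigidity can be tested on supplements.

\begin{lem}\label{lem:supplement}
Suppose that, for every open $N\lhd G$, there is a lattice rigid subgroup $F$ with $FN=G$.
Then $G$ is lattice rigid.
\end{lem}
\begin{proof}
Let $\varphi:L(G)\to L(G')$ be an isomorphism and $N\lhd G$ open.
Choose an open $M'\lhd G'$ inside $\varphi(N)$, an open $N_1\lhd G$ inside $\varphi^{-1}(M')$, and a lattice rigid $F$ with $FN_1=G$.
Let $\sigma:F\to\varphi(F)$ induce $\varphi$ on $L(F)$.

If $N\leq V\leq G$, then $V=(F\cap V)N_1$, and so $\varphi(V)=\sigma(F\cap V)M'$.
The cases $V=N$ and $V=G$ show that $\varphi(N)\lhd G'$.
Since $\varphi(F)\cap\varphi(N)=\sigma(F\cap N)$, the map $\sigma$ gives an isomorphism $G/N\to G'/\varphi(N)$ which carries each $V/N$ to $\varphi(V)/\varphi(N)$.
As $N$ varies, the isomorphisms with this property form an inverse system of nonempty finite sets.
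An element of its limit is an isomorphism $G\to G'$ inducing $\varphi$.

Finally, an automorphism of $G$ fixing every subgroup is the identity on every lattice rigid subgroup.
The union of these subgroups is dense, which proves uniqueness.
\end{proof}

\begin{thm}\label{thm:alternating}
Suppose that alternating groups of unbounded degree occur as composition factors of the finite quotients of a profinite group $G$.
Then $G$ is lattice rigid.
\end{thm}
\begin{proof}
The hypothesis passes to open subgroups.

{\bf Claim:}\
Let $H\leq G$ be open, and let $\pi:H\to Q$ and $\varepsilon:E\to Q$ be epimorphisms with $E$ finite.
Then there are an open $H'\leq H$ and an epimorphism $\pi':H'\to E$ with $\varepsilon\pi'=\pi|_{H'}$.

{\bf Proof of Claim:}\
There are open normal subgroups $M<J\leq\ker\pi$ of $H$ with $J/M\simeq A_n^k$ and $n\geq\max(7,|E|+4)$.
Since $A_n^k$ has trivial center, $H/M$ is the fiber product of $H/J$ and ${\rm Aut}(A_n^k)=S_n\wr S_k$ over ${\rm Out}(A_n^k)$.
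The subgroup $\langle(1\,2)\rangle\wr S_k$ maps isomorphically onto ${\rm Out}(A_n^k)$.
Hence $J/M$ has a complement $R$ in $H/M$ which acts through this subgroup.

This complement centralizes the diagonal copy in $A_n^k$ of the alternating group on $\{3,\dotsc,n\}$, which contains a copy of $E$.
Thus $R\times E\leq H/M$, and $\pi$ is surjective on $R$ and trivial on $E$.
Let $H'$ be the preimage of $\{(x,e)\in R\times E\mid\pi(x)=\varepsilon(e)\}$, and let $\pi'$ be the projection to $E$.
This proves the claim.

{\bf Conclusion.}\
Let $N\lhd G$ be open.
Choose a free profinite group $F$ of finite rank at least two which maps onto $G/N$.
Write $F$ as the limit of a sequence of finite quotients $E_i$ with $E_0=G/N$.
The claim gives open subgroups $G=H_0\geq H_1\geq\dotsb$ and compatible epimorphisms $H_i\to E_i$.
By compactness, $\bigcap_iH_i$ maps onto $F$.
This map has a section, whose image is a copy of $F$ supplementing $N$.
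Now apply Theorem \ref{thm:main} (i) and Lemma \ref{lem:supplement}.
\end{proof}

A discrete group is {\it large} if a subgroup of finite index maps onto a non-abelian free group.

\begin{cor}\label{cor:large}
Let $\Gamma$ be a large group and $\Delta$ an arbitrary group.
Every isomorphism between their lattices of finite index subgroups is induced by a unique isomorphism $\widehat\Gamma\to\widehat\Delta$.
In particular, the lattices are isomorphic if and only if the profinite completions are.
\end{cor}
\begin{proof}
These lattices are the lattices of open subgroups of $\widehat\Gamma$ and $\widehat\Delta$.
Some normal subgroup of finite index in $\Gamma$ maps onto a non-abelian free group, and hence onto every alternating group.
So Theorem \ref{thm:alternating} applies.
\end{proof}

\section{Lattice automorphisms attached to a procyclic subgroup}\label{sec:inner}
\subsection{Proof of Theorem \ref{thm:inner}}
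Throughout this section, $X$, $C$ and $\gamma$ are as in Theorem \ref{thm:inner}.
Note that $\gamma^{-1}$ satisfies the same hypothesis as $\gamma$.
We call an open subgroup $U\leq X$ {\it separated} if
\[
[U:U\cap cUc^{-1}]>[C:C\cap U]^3\quad\text{for all }c\in C\smallsetminus U.
\]
The following special case of the theorem is proved in Section \ref{sec:separated}.

\begin{prop}\label{prop:separated}
If $U$ is separated, then $\gamma(U)=cUc^{-1}$ for some $c\in C$, possibly depending on $U$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
Fix an open $N\lhd X$.
We shall find $c_0\in C$ such that
\begin{equation}\label{eq:level}
\gamma(V)=c_0Vc_0^{-1}\quad\text{whenever }N\leq V\leq X.
\end{equation}
This is enough.
Indeed, the sets of such $c_0$ are closed and decrease with $N$, so they have a common element, and every subgroup is an intersection of open ones.

{\bf Step 1. Construction of separated subgroups:}\
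Choose $r$ with $p^r>[C:C\cap N]^3$.
Apply Lemma \ref{lem:characters} to a list in which each subgroup $V\geq N$ occurs $2r$ times, and divide the characters of each $V$ into two sets of size $r$.
For $i=1,2$, let $U_{V,i}\leq V$ be the common kernel of the $i$-th set, and let $B_{V,i}\subset H^1(N)$ be the span of its restrictions.
Put
\[
U_0=\bigcap_{V,i}U_{V,i},\qquad B=\bigoplus_{V,i}B_{V,i}.
\]
Then $U_{V,i}\cap N$ and $U_0$ are the common kernels in $N$ of $B_{V,i}$ and of $B$, respectively.
By the choice of the characters,
\begin{equation}\label{eq:choice}
U_{V,1}U_{V,2}=V,\qquad C\cap U_{V,i}=C\cap V,\qquad C\cap U_0=C\cap N,
\end{equation}
and
\begin{equation}\label{eq:independent}
xB_{V,i}\cap B=0\quad\text{for all }x\in X\smallsetminus V.
\end{equation}

If $c\in C\smallsetminus U_{V,i}$, then $c\notin V$.
By (\ref{eq:independent}), the subgroup $cU_{V,i}c^{-1}$ meets $U_{V,i}\cap N$ in a subgroup of index $p^r$.
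Hence $U_{V,i}$ is separated.
Likewise, (\ref{eq:independent}) for $V=N$ shows that $[U_0:U_0\cap cU_0c^{-1}]\geq p^r$ for $c\in C\smallsetminus U_0$.
So $U_0$ is separated.

{\bf Step 2. Comparison of the conjugating elements:}\
By Proposition \ref{prop:separated}, we have $\gamma(U_0)=c_0U_0c_0^{-1}$ for some $c_0\in C$.
Fix $V$ and $i$, write $\gamma(U_{V,i})=cU_{V,i}c^{-1}$ with $c\in C$, and put $d=c_0^{-1}c$.
Applying $\gamma$ to the inclusion $U_0\leq U_{V,i}$ gives $U_0\leq dU_{V,i}d^{-1}$.
Thus $dB_{V,i}\subset B$, and so $d\in V$ by (\ref{eq:independent}).
By (\ref{eq:choice}), we get $d\in U_{V,i}$, that is, $\gamma(U_{V,i})=c_0U_{V,i}c_0^{-1}$.
Since $V$ is the join of $U_{V,1}$ and $U_{V,2}$, this proves (\ref{eq:level}).
\end{proof}

\subsection{Some lemmas}
We first show that $\gamma$ respects kernels of characters.

\begin{lem}[Kernel Lemma]
If $U\leq X$ is open and $W\lhd U$ has index $p$, then $\gamma(W)$ is a normal subgroup of index $p$ in $\gamma(U)$.
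\end{lem}
\begin{proof}
Let $S$ be a Sylow pro-$p$ subgroup of $X$.
By richness, $X$ has an open normal subgroup $N$ of index $p$.
Take $x\in S\smallsetminus N$.
Again by richness, $x$ acts nontrivially on $H^1(N)$.
A character of $N$ is determined by its restriction to the Sylow subgroup $S\cap N$, so $x$ does not centralize $S\cap N$.
Thus $S$ is non-abelian.

Consequently, every procyclic pro-$p$ subgroup of $X$ lies in a non-abelian pro-$p$ subgroup with at most three generators.
By Lemma \ref{lem:suzuki}, its images under $\gamma$ and $\gamma^{-1}$ are pro-$p$.
Therefore $\gamma$ permutes the subgroups whose lattice is a chain and which are not pro-$p$.
These are the nontrivial procyclic pro-$q$ subgroups with $q\neq p$.
Those contained in $U$ generate the kernel $O^p(U)$ of the maximal pro-$p$ quotient of $U$.
Hence $\gamma(O^p(U))=O^p(\gamma(U))$.
The assertion follows, since the normal subgroups of index $p$ in $U$ are exactly the maximal subgroups containing $O^p(U)$.
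\end{proof}

\begin{lem}[Orbit Lemma]
For every open $U\leq X$, the group $\gamma(U)$ has an orbit on $X/U$ which is contained in $CU/U$.
\end{lem}
\begin{proof}
Put $U'=\gamma(U)$, and choose an open $N\lhd X$ inside $U\cap U'$.
Lemma \ref{lem:characters} gives arbitrarily many characters $\chi\in H^1(U)$, with distinct kernels, such that $\chi$ vanishes on $C\cap U$ and the translates $x(\chi|_N)$, $xU\in X/U$, are independent.
Only finitely many subgroups contain $N$, so we may choose $\chi$ with $N\not\subset\gamma(\ker\chi)$.
By the Kernel Lemma, $\gamma(\ker\chi)=\ker\chi'$ for some $\chi'\in H^1(U')$, and then $\chi'|_N\neq0$.

Let $W\leq N$ be the common kernel of the characters $c(\chi|_N)$, $c\in C$.
It is normalized by $C$, so $CW$ is a subgroup, and
\[
CW\cap U=(C\cap U)W\subset\ker\chi.
\]
Since $\gamma$ fixes $CW$, we obtain $CW\cap U'\subset\ker\chi'$.
In particular, $\chi'$ vanishes on $W$.
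Hence
\[
\chi'|_N=\sum_{xU\in CU/U}a_{xU}\,x(\chi|_N)
\]
with coefficients $a_{xU}\in\F_p$, not all zero.
The left side is fixed by $U'$, and the translates indexed by all of $X/U$ are independent.
Therefore $\{xU\mid a_{xU}\neq0\}$ is a nonempty $U'$-invariant subset of $CU/U$.
\end{proof}

\subsection{Proof for separated subgroups}\label{sec:separated}
\begin{proof}[Proof of Proposition \ref{prop:separated}]
Put $U'=\gamma(U)$ and $m=[C:C\cap U]$.
Since $\gamma$ fixes all subgroups of $C$, we have $C\cap U'=C\cap U$.
By the Orbit Lemma for $\gamma^{-1}$ and $U'$, the group $U$ has an orbit of size at most $m$ on $X/U'$.
So a conjugate of $U'$ contains a subgroup of index at most $m$ in $U$, and
\[
[X:U']\leq m\,[X:U].
\]

By the Orbit Lemma for $\gamma$ and $U$, the group $U'$ has an orbit $\Sigma\subset CU/U$, and $|\Sigma|\leq m$.
Suppose that $\Sigma$ contains two distinct points $c_1U$ and $c_2U$, where $c_1,c_2\in C$.
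Their common stabilizer in $U'$ has index at most $m^2$.
Hence
\[
[X:c_1Uc_1^{-1}\cap c_2Uc_2^{-1}]\leq m^2[X:U']\leq m^3[X:U],
\]
which is impossible since $U$ is separated.
Thus $\Sigma$ is a single point, and $\gamma(U)$ is contained in $U_1=cUc^{-1}$ for some $c\in C$.

Since $C$ is abelian, $U_1$ is also separated.
The same argument for $\gamma^{-1}$ shows that $\gamma^{-1}(U_1)$ is contained in a conjugate $U_2$ of $U$.
Now $U\leq\gamma^{-1}(U_1)\leq U_2$, and $U$ and $U_2$ have the same finite index in $X$.
Hence $\gamma(U)=U_1$, as required.
\end{proof}

\end{document}
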